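\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal transmission eigenvalue-free regions]{Optimal transmission eigenvalue-free regions for coefficients of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal transmission eigenvalue-free regions for isotropic and anisotropic problems whose coefficients are bounded and have a given modulus of continuity near the boundary. For Lipschitz coefficients, the eigenvalues of the isotropic problem lie in a horizontal strip. Those of the anisotropic problem lie, according to the sign of the contrast, either in the union of a strip and the imaginary axis (if the boundary is connected) or in a region $|\im\lambda|\le C(1+|\lambda|)^{1/2}$. No further regularity of the boundary values is needed, and radial examples show that it would not help.
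\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the $C^\infty$ boundary of a bounded domain $\Omega\subset\R^d$, $d\ge2$, and let $\nu$ be its unit inner normal. A complex number $\lambda$, $\re\lambda\ge0$, is a transmission eigenvalue if there is a non-zero pair $(u_1,u_2)$ such that
\begin{equation}\label{ITP}
\left\{
\begin{array}{ll}
(\nabla\cdot c_j\nabla+\lambda^2n_j)u_j=0&\mbox{in }\Omega,\quad j=1,2,\\
u_1=u_2,\quad \nu\cdot c_1\nabla u_1=\nu\cdot c_2\nabla u_2&\mbox{on }\Gamma.
\end{array}\right.
\end{equation}
The coefficients $c_j,n_j\in L^\infty(\Omega)$ are real and bounded below by a positive constant. We allow the $c_j$ to be symmetric matrices.

By a modulus of continuity we mean a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)>0$ for $t>0$. We write $b\in C^\omega$ if $|b(x)-b(y)|\le C\omega(|x-y|)$. With $\Omega_\delta=\{x\in\Omega:{\rm dist}(x,\Gamma)<\delta\}$, our only regularity assumption is that
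\begin{equation}\label{reg}
c_j,n_j\in C^\omega(\overline\Omega_\delta),\quad j=1,2,
\end{equation}
for some $\delta>0$. Any coefficients continuous near $\Gamma$ satisfy \eqref{reg} for some $\omega$.

For $x\in\Gamma$ and $\xi$ tangent to $\Gamma$ at $x$, put
$$m_j=n_j\,(c_j\nu\cdot\nu),\qquad r_j=(c_j\nu\cdot\nu)(c_j\xi\cdot\xi)-(c_j\nu\cdot\xi)^2.$$
The isotropic case is
\begin{equation}\label{iso}
c_1\equiv c_2\equiv1\ \mbox{ in }\Omega,\qquad n_1\ne n_2\ \mbox{ everywhere on }\Gamma,
\end{equation}
and the two anisotropic cases are
\begin{align}
(r_1-r_2)(m_1-m_2)&<0\quad\mbox{for all }x\in\Gamma,\ \xi\ne0,\label{neg}\\
(r_1-r_2)(m_1-m_2)&>0\quad\mbox{for all }x\in\Gamma,\ \xi\ne0.\label{pos}
\end{align}
For scalar $c_j$ these products have the sign of $(c_1-c_2)(c_1n_1-c_2n_2)$. As usual, \eqref{ITP} is understood with $u_j\in L^2(\Omega)$ and $u_1-u_2\in H_0^2(\Omega)$ in the isotropic case, and in the weak sense with $u_j\in H^1(\Omega)$ in the anisotropic cases.

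Discreteness and the leading term of the Weyl law are known under weak regularity assumptions, see \cite{S,NN1,NN2}. Eigenvalue-free regions give finer information: Petkov and Vodev \cite{PV} showed, for smooth coefficients, that they control the remainder in the Weyl law. The first parabolic region was found in \cite{HKOP}. For scalar $C^\infty$ coefficients the best results are due to Vodev \cite{V1,V2}. Under \eqref{iso} the eigenvalues lie in a strip $|\im\lambda|\le C$. Under \eqref{neg} those outside such a strip satisfy $\re\lambda=O(|\lambda|^{-\infty})$. Under \eqref{pos} the large eigenvalues satisfy $|\im\lambda|\le C|\lambda|^{3/5}$, and this improves to $C\log|\lambda|$ if also
\begin{equation}\label{speeds}
c_1/n_1\ne c_2/n_2\quad\mbox{everywhere on }\Gamma.
\end{equation}
Whether $3/5$ can be lowered without \eqref{speeds} was left open in \cite[Section 2]{V2}.

The work closest to ours is Vodev's paper \cite{V3}. There the coefficients are scalar, Lipschitz near $\Gamma$, and have restrictions to $\Gamma$ of class $C^\mu$, $\mu\ge2$. The regions obtained depend on $\mu$ and $d$. At best, for $\mu$ large compared with $d$, they are $|\im\lambda|\ge C|\lambda|^{3/5}$ under \eqref{iso} and \eqref{neg}, and $|\im\lambda|\ge C|\lambda|^{5/7}$ under \eqref{pos}. Under \eqref{neg} a neighbourhood of the imaginary axis wider than $|\lambda|^{1/2}$ is left out.

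We remove the assumption on the boundary values and find the optimal regions for every $\omega$.

\begin{Theorem}\label{main}
Assume \eqref{reg}. There is a constant $C>0$ with the following properties.

{\rm(i)} Under \eqref{iso}, no transmission eigenvalue lies in the region
\begin{equation}\label{R1}
|\lambda|\ge C,\qquad|\im\lambda|\ge C|\lambda|\,\omega(|\lambda|^{-1}).
\end{equation}

{\rm(ii)} Under \eqref{neg}, every transmission eigenvalue in \eqref{R1} satisfies $\re\lambda\le e^{-|\lambda|/C}$. If $m_1-m_2$ has the same sign on all of $\Gamma$, in particular if $\Gamma$ is connected, every such eigenvalue is purely imaginary.

{\rm(iii)} Under \eqref{pos}, no transmission eigenvalue lies in the region
\begin{equation}\label{R2}
|\lambda|\ge C,\qquad|\im\lambda|\ge C|\lambda|\,\omega(|\lambda|^{-1})^{1/2}.
\end{equation}
\end{Theorem}

\begin{corol}
If the coefficients are H\"older continuous of order $0<\alpha\le1$ near $\Gamma$, the bounds in \eqref{R1} and \eqref{R2} are $C|\lambda|^{1-\alpha}$ and $C|\lambda|^{1-\alpha/2}$. For Lipschitz coefficients the regions are
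$$|\im\lambda|\ge C\qquad\mbox{and}\qquad|\lambda|\ge C,\ \ |\im\lambda|\ge C|\lambda|^{1/2}.$$
\end{corol}

Apart from the value of $C$, none of the three bounds on $\im\lambda$ can be improved.

\begin{Theorem}\label{sharp}
Let $\Omega$ be the unit ball and $\omega$ any modulus of continuity. For each of \eqref{iso}, \eqref{neg}, \eqref{pos} there are positive constants $c_1,c_2$ and positive radial functions $n_1,n_2\in C^\omega(\overline\Omega)$ which satisfy that condition and have transmission eigenvalues $\lambda_i$ with $\re\lambda_i\to\infty$ and
$$\im\lambda_i\ge\gamma|\lambda_i|\,\omega(|\lambda_i|^{-1})^{a}$$
for some $\gamma>0$. Here $a=1$ for \eqref{iso} and \eqref{neg}, and $a=1/2$ for \eqref{pos}. The last example also satisfies \eqref{speeds}.
\end{Theorem}

\noindent{\bf Remark.} The examples have constant boundary values, so no smoothness of these values enlarges the regions. The strips of \cite{V2} thus survive for Lipschitz coefficients, while the logarithmic region does not. The imaginary axis must be excepted in (ii), see \cite[Remark 4]{V1}. Parts (ii) and (iii) seem to be new even for $C^\infty$ coefficients, where (iii) lowers $3/5$ to $1/2$. We do not claim that $1/2$ is optimal in the $C^\infty$ class.

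\medskip

In \cite{V1,V2,V3} the Dirichlet-to-Neumann maps are approximated by pseudodifferential operators whose symbols are square roots. The difference of the two symbols is then multiplied by their sum, which removes the roots. We borrow this last step, but apply it to the exact operators. A Rellich-type identity computes the square of a Dirichlet-to-Neumann map up to an error bounded by the interior energy. After a rotation, the real part of the map is a multiple of the same energy. These two facts let us estimate the product of the sum and the difference by solving a Lyapunov equation. No parametrix is needed, and the glancing region plays no special role. Two further ideas come from Colombini, De Giorgi and Spagnolo \cite{CDS}: smoothing the coefficients at the scale of the wavelength, and building examples from coefficients that oscillate in resonance with the solution.

Section 2 contains two lemmas on operators. In Section 3 we apply them to Dirichlet-to-Neumann maps on a half-space, and in Section 4 we deduce a priori estimates for the transmission problem there. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6.

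\section{Slowly varying coefficients and accretive operators}

Throughout, $C$ and $\gamma$ denote positive constants which may change from line to line. They, and the constants implied by $\lesssim$, $\sim$ and $O(\cdot)$, do not depend on the parameters $\eps,\kappa,\theta,h$ introduced below.

Write $x=(x_1,x')\in\R\times\R^{d-1}$, $\nabla'=\nabla_{x'}$, $D'=-i\nabla'$ and $\Lambda=(1-\Delta_{x'})^{1/2}$. Let $H^s=H^s(\R^{d-1})$, with norm $\|f\|_s=\|\Lambda^sf\|_{L^2}$. We use the \emph{bilinear} pairing $(f,g)=\int fg\,dx'$ and denote the corresponding transpose by $E^t$.

Let $0<\eps\le1$. We call $b\in C^\infty(\R^d)$ \emph{slowly varying} if
$$|b|\le C,\qquad|\partial^\alpha b|\le C_\alpha\eps\quad\mbox{for }|\alpha|\ge1.$$
A \emph{tangential operator of order $k$} is a finite sum of products of slowly varying functions and fixed Fourier multipliers $q_i(D')$, $q_i\in S^{k_i}$, with $\sum k_i\le k$ in each product. The variable $x_1$ is a parameter. The \emph{symbol} of such an expression is obtained by multiplying the factors as if they commuted.

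\begin{lemma}\label{comm}
A tangential operator of order $k$ is $O(1):H^s\to H^{s-k}$ for every $s$. If its symbol vanishes, it is $O(\eps):H^s\to H^{s-k}$. Both bounds are uniform in $x_1$.
\end{lemma}

\begin{proof}
The first claim is the Sobolev continuity of pseudodifferential operators \cite[Section 18.1]{H}. For the second it suffices to bound $[b,q(D')]$, since we can then move all multipliers to the right. Write $b(x')-b(y')=(x'-y')\cdot\tilde b(x',y')$, where $\tilde b=\int_0^1\nabla'b(y'+t(x'-y'))dt$. An integration by parts in $\xi$ shows that the commutator has the amplitude $i\tilde b(x',y')\cdot\nabla q(\xi)$. The function $\tilde b$ is $O(\eps)$ with all its derivatives, so the same continuity theorem applies.
\end{proof}

The next lemma replaces the symbolic calculus of square roots. Its proof uses the inequality of Kallman and Rota \cite{KR} and the integral formula for Lyapunov's equation, which goes back to Heinz \cite{He}.

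\begin{lemma}\label{key}
Let $B_j,\mathcal A_j$, $j=1,2$, be bounded operators on a Hilbert space, with $B_j+B_j^*$ bounded below by a positive number. Put $e_j(\phi)=\re\langle B_j\phi,\phi\rangle$. Suppose that $\|\mathcal A_j\|\le C_0$ and that, for some $\beta\le C_0$ and all $\phi,\psi$,
\begin{equation}\label{form}
|\langle Y\phi,\psi\rangle|\le\beta\,e_j(\phi)^{1/2}e_j(\psi)^{1/2}
\end{equation}
for both $Y=B_j^2-\mathcal A_j$ and $Y=[\mathcal A_1-\mathcal A_2,B_j]$. Then, with $C$ depending only on $C_0$,
$$\|B_j\|\le C,\qquad\|(B_1+B_2)(B_1-B_2)-(\mathcal A_1-\mathcal A_2)\|\le C\beta.$$
\end{lemma}

\begin{proof}
Since $\|e^{-tB_j}\|\le1$ for $t\ge0$, Taylor's formula gives $t\|B_j\|\le2+t^2\|B_j^2\|/2$. Optimizing in $t$ and using \eqref{form}, we get
$$\|B_j\|^2\le4\|B_j^2\|\le4C_0+4\beta\|B_j\|,$$
which proves the first bound.

Put $\Sigma=B_1+B_2$, $e=e_1+e_2$ and $\mathcal I(Y)=\int_0^\infty e^{-t\Sigma}Ye^{-t\Sigma}dt$. The integral converges in norm, and
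$$\mathcal I(\Sigma Y+Y\Sigma)=Y,\qquad\mathcal I(\Sigma Y)=\Sigma\,\mathcal I(Y).$$
Differentiating $\|e^{-t\Sigma}\phi\|^2$ gives $\int_0^\infty e(e^{-t\Sigma}\phi)dt=\|\phi\|^2/2$, and the same holds for $\Sigma^*$. By the Cauchy--Schwarz inequality, $\|\mathcal I(Y)\|\le\beta/2$ whenever $Y$ satisfies \eqref{form} with $e$ in place of $e_j$.

Let $D=B_1-B_2$, $\mathcal S=\mathcal A_1-\mathcal A_2$ and $R=B_1^2-B_2^2-\mathcal S$. Both $R$ and $[\Sigma,\mathcal S]$ satisfy \eqref{form} with $e$. Since $\Sigma D+D\Sigma=2\mathcal S+2R$, the operator $Z=\Sigma D-\mathcal S$ solves
$$\Sigma Z+Z\Sigma=[\Sigma,\mathcal S]+2\Sigma R.$$
Hence $Z=\mathcal I([\Sigma,\mathcal S])+2\Sigma\,\mathcal I(R)$, and $\|Z\|\le(1/2+\|\Sigma\|)\beta$.
\end{proof}

\section{The Dirichlet-to-Neumann map on a half-space}

Let $X=\{x_1>0\}$. Let $G$ be a real symmetric matrix and $\varrho$ a real function, both slowly varying and uniformly positive. Let
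$$|\kappa|=1,\qquad\theta=\im\kappa>0,\qquad z=\kappa^2.$$
The symmetric bilinear form $Q(u,v)=\int_X(G\nabla u\cdot\nabla v-z\varrho uv)$ satisfies
\begin{equation}\label{coer}
\re\big(i\bar\kappa\,Q(u,\bar u)\big)=\theta\int_X(G\nabla u\cdot\nabla\bar u+\varrho|u|^2)\sim\theta\|u\|^2_{H^1(X)}.
\end{equation}
By the Lax--Milgram theorem, each $f\in H^{1/2}$ is the trace of a unique $Kf\in H^1(X)$ such that $Q(Kf,v)=0$ for all $v\in H_0^1(X)$. The Dirichlet-to-Neumann map $N:H^{1/2}\to H^{-1/2}$ is defined by
$$(Nf,v|_{x_1=0})=Q(Kf,v),\qquad v\in H^1(X).$$
It satisfies $N^t=N$. Write
$$G=\begin{pmatrix}a&b^t\\ b&G'\end{pmatrix},\qquad M=G'-a^{-1}bb^t,\qquad m=a\varrho,\qquad r=aM\xi\cdot\xi.$$
Thus $m$ and $r$ are the quantities of the introduction, formed from $G$ and $\varrho$. Finally, set
$$A(x_1)=-\nabla'\cdot aM\nabla'-zm,\qquad T(x_1)=\Lambda^{-1/2}A(x_1)\Lambda^{-1/2}.$$

\begin{prop}\label{riccati}
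Let $E$ be a tangential operator of order $0$, independent of $x_1$, whose symbol is even in $\xi$. For $Y=N\Lambda^{-1}N-T(0)$ and for $Y=E^tN-NE$ we have
\begin{equation}\label{ric}
|(Yf,\tilde f)|\lesssim\eps\,\|Kf\|_{H^1(X)}\|K\tilde f\|_{H^1(X)},\qquad f,\tilde f\in H^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Put $u=Kf$ and $w=-(a\partial_1u+b\cdot\nabla'u)$, and define $\tilde u,\tilde w$ from $\tilde f$ in the same way. With
$$V=a^{-1}b\cdot\nabla',\qquad P=-\nabla'\cdot M\nabla'-z\varrho,$$
the equation for $u$ is the system
$$\partial_1u=-a^{-1}w-Vu,\qquad\partial_1w=V^tw-Pu.$$
We have $u\in L^2(\R_+;H^1)\cap H^1(\R_+;H^0)$ and $w\in L^2(\R_+;H^0)\cap H^1(\R_+;H^{-1})$, and $w|_{x_1=0}=Nf$. By density of smooth functions in these spaces, the function
$$\mathcal F(x_1)=(\Lambda^{-1}w,\tilde w)-(Tu,\tilde u)$$
belongs to $W^{1,1}(\R_+)$ and can be differentiated by the product rule. Using the system and $T^t=T$, we find
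\begin{align*}
\mathcal F'={}&\big((\Lambda^{-1}V^t+V\Lambda^{-1})w,\tilde w\big)+\big((TV+V^tT-\partial_1T)u,\tilde u\big)\\
&+\big((a^{-1}T-\Lambda^{-1}P)u,\tilde w\big)+\big(w,(a^{-1}T-\Lambda^{-1}P)\tilde u\big).
\end{align*}
The operators $\Lambda^{-1}V^t+V\Lambda^{-1}$, $a^{-1}T-\Lambda^{-1}P$ and $TV+V^tT$ have orders $0$, $1$, $2$ and vanishing symbols. Also $\partial_1T=O(\eps):H^1\to H^0$. Lemma \ref{comm} therefore gives
$$|\mathcal F'|\lesssim\eps\,(\|w\|_0+\|u\|_1)(\|\tilde w\|_0+\|\tilde u\|_1).$$
Since $\mathcal F(0)=((N\Lambda^{-1}N-T(0))f,\tilde f)$, integration in $x_1$ proves the first estimate.

For the second, the definition of $N$ gives
$$((E^tN-NE)f,\tilde f)=Q(u,E\tilde u)-Q(Eu,\tilde u).$$
The operator $E$ commutes with $\partial_1$, and $[\nabla',E]=O(\eps):H^1\to H^0$. Up to an admissible error, the right-hand side is thus
$$\int_X\big((E^tG-GE)\nabla u\cdot\nabla\tilde u-z\,((E^t\varrho-\varrho E)u)\,\tilde u\big).$$
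Since $E^t$ and $E$ have the same symbol, Lemma \ref{comm} completes the proof.
\end{proof}

From now on we have two pairs $(G_j,\varrho_j)$, and the objects above carry the index $j$. Put $S=A_1(0)-A_2(0)$.

\begin{Theorem}\label{DN}
If $\eps\le\theta$, then for all $f\in H^{1/2}$
\begin{align}
\|K_jf\|_{H^1(X)}&\lesssim\theta^{-1/2}\|f\|_{1/2},\label{K}\\
\|S\Lambda^{-1/2}f\|_{-1}&\lesssim\|(N_1-N_2)f\|_{-1/2}+\eps\theta^{-1}\|f\|_{1/2}.\label{S}
\end{align}
\end{Theorem}

\begin{proof}
We apply Lemma \ref{key} on $L^2(\R^{d-1})$ to
$$B_j=i\bar\kappa\,\Lambda^{-1/2}N_j\Lambda^{-1/2},\qquad\mathcal A_j=-\bar z\,\Lambda^{-1}A_j(0)\Lambda^{-1}.$$
If $f=\Lambda^{-1/2}\phi$, then \eqref{coer} and the trace theorem give
\begin{equation}\label{energy}
e_j(\phi)\sim\theta\|K_jf\|^2_{H^1(X)}\gtrsim\theta\|\phi\|_0^2.
\end{equation}
Moreover $e_j(\bar\phi)=e_j(\phi)$, because $B_j^t=B_j$. With $E=\Lambda^{-3/2}S\Lambda^{-1/2}$ we have
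\begin{align*}
B_j^2-\mathcal A_j&=-\bar z\,\Lambda^{-1/2}(N_j\Lambda^{-1}N_j-T_j(0))\Lambda^{-1/2},\\
[\mathcal A_1-\mathcal A_2,B_j]&=-i\bar\kappa\bar z\,\Lambda^{-1/2}(E^tN_j-N_jE)\Lambda^{-1/2}.
\end{align*}
So \eqref{ric} and \eqref{energy} yield \eqref{form} with $\beta=C\eps/\theta$. The bound on $B_j$, together with \eqref{energy}, gives \eqref{K}. The second bound of the lemma gives
$$\|(\mathcal A_1-\mathcal A_2)\phi\|_0\lesssim\|(B_1-B_2)\phi\|_0+\eps\theta^{-1}\|\phi\|_0,$$
which is \eqref{S}.
\end{proof}

\section{A priori estimates}

Let $\mathcal V$ be the space of pairs $U=(U_1,U_2)\in H^1(X)^2$ whose traces are equal, with the product norm $\|U\|$. For $U\in\mathcal V$ let $f$ be the common trace, and let
$$\eta(U)=\sup\{|Q_1(U_1,v_1)-Q_2(U_2,v_2)|:v\in\mathcal V,\ \|v\|\le1\}.$$
If $\eps\le\theta$, then
\begin{equation}\label{defect}
\|U_j-K_jf\|_{H^1(X)}\lesssim\theta^{-1}\eta(U),\qquad\|(N_1-N_2)f\|_{-1/2}\lesssim\theta^{-1/2}\eta(U).
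\end{equation}
For the first bound, take $v_j=\overline{U_j-K_jf}\in H_0^1(X)$, let the other component of $v$ vanish, and use \eqref{coer}. For the second, take $v=(K_1\tilde f,K_2\tilde f)$, note that $Q_j(U_j,K_j\tilde f)=(N_jf,\tilde f)$, and use \eqref{K}.

\begin{prop}\label{apriori}
There is $0<\gamma\le1$ with the following property. Let $U\in\mathcal V$, $F=\Lambda^{-1/2}f$ and $0<\sigma\le1$. If
$$|(SF,\bar F)|\ge\sigma\|F\|_1^2\qquad\mbox{and}\qquad\eps\le\gamma\sigma\theta,$$
then $\|U\|\lesssim(\sigma\theta)^{-1}\eta(U)$, uniformly in $\sigma$.
\end{prop}

\begin{proof}
Since $\|F\|_1=\|f\|_{1/2}$, the hypothesis, \eqref{S} and \eqref{defect} give
$$\sigma\|f\|_{1/2}\le\|SF\|_{-1}\lesssim\theta^{-1/2}\eta(U)+\eps\theta^{-1}\|f\|_{1/2}.$$
For small $\gamma$ the last term can be absorbed. Now apply \eqref{K} and the first bound in \eqref{defect}.
\end{proof}

Near the imaginary axis we will use an estimate for constant coefficients.

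\begin{prop}\label{frozen}
Let $\kappa=i$ and let $G_j,\varrho_j$ be constant. Suppose that $r_1-r_2$ is a definite form and that $m_1\ne m_2$, and let $s$ be the sign of $m_1-m_2$. Then for all $U\in\mathcal V$
$$\gamma\|U\|^2\le s\int_X(\varrho_1|U_1|^2-\varrho_2|U_2|^2)+C\eta(U)^2.$$
The constants are uniform on compact sets of such coefficients.
\end{prop}

\begin{proof}
Take the unitary Fourier transform in $x'$. Then $N_j$ is multiplication by $N_j(\xi)=(r_j(\xi)+m_j)^{1/2}$, and $\widehat{K_jf}=e^{-x_1(N_j+ib_j\cdot\xi)/a_j}\hat f$. Therefore
$$\int_X\varrho_j|K_jf|^2=\int\frac{m_j}{2N_j}|\hat f|^2d\xi.$$
We claim that
$$s\Big(\frac{m_1}{2N_1}-\frac{m_2}{2N_2}\Big)+C\,\frac{(N_1-N_2)^2}{\langle\xi\rangle}\ge\gamma\langle\xi\rangle.$$
For large $\xi$ this holds because $|N_1-N_2|\gtrsim|\xi|$ and the first term is bounded. For bounded $\xi$ it holds because the first term equals $|m_1-m_2|/(2N_1)+O(|N_1-N_2|)$. Multiplying by $|\hat f|^2$, integrating and using \eqref{defect}, we get
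$$\gamma\|f\|_{1/2}^2\le s\int_X(\varrho_1|K_1f|^2-\varrho_2|K_2f|^2)+C\eta(U)^2.$$
By \eqref{K} and \eqref{defect}, replacing $K_jf$ by $U_j$ costs $O(\eta(U)\|f\|_{1/2}+\eta(U)^2)$, and $\|U\|\lesssim\|f\|_{1/2}+\eta(U)$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $u=(u_1,u_2)\ne0$ solve \eqref{ITP}. The coefficients are real, so we may assume $\im\lambda>0$. Put
$$h=|\lambda|^{-1},\qquad\kappa=h\lambda,\qquad z=\kappa^2,\qquad\theta=\im\kappa,\qquad\eps=\omega(h).$$
We may assume that $h$ is small and $\eps\le\theta$. By concavity, $h\lesssim\eps$. Let $\|v\|_{H_h^1}^2=\int_\Omega(|h\nabla v|^2+|v|^2)$ and
$$q_j(v,\tilde v)=\int_\Omega(h^2c_j\nabla v\cdot\nabla\tilde v-zn_jv\tilde v).$$
As in \eqref{coer}, $|q_j(v,\bar v)|\gtrsim\theta\|v\|_{H_h^1}^2$. For real $\Theta\in C_0^\infty(\Omega)$, the equation $q_j(u_j,\Theta^2\bar u_j)=0$ reads
$$q_j(\Theta u_j,\Theta\bar u_j)=h^2\int_\Omega c_j\nabla\Theta\cdot\big(u_j\nabla(\Theta\bar u_j)-\bar u_j\nabla(\Theta u_j)+|u_j|^2\nabla\Theta\big).$$
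Hence we have the interior estimate
\begin{equation}\label{int}
\|\Theta u_j\|_{H_h^1}\lesssim\theta^{-1}\|u_j\,h\nabla\Theta\|_{L^2},
\end{equation}
with a constant independent of $\Theta$. It also holds in the isotropic case, where $u_j\in H^2_{\rm loc}(\Omega)$. We fix a real $s\in C^\infty(\overline\Omega)$ which, near each component of $\Gamma$, equals the sign of $m_1-m_2$ on that component.

Cover $\Gamma$ by finitely many charts of normal coordinates $\Phi:Z\to\overline\Omega_\delta$, where $Z=[0,\delta_0]\times[-\delta_0,\delta_0]^{d-1}$. In a chart the Euclidean metric is $dy_1^2+g(y)$, and we put $J=(\det g)^{1/2}$. For $v$ supported in the chart, away from its artificial boundary, set
$$(\mathcal Tv)(x)=h^{d/2}v(\Phi(hx)),\qquad x\in X,$$
extended by zero. Then $\|\mathcal Tv\|_{H^1(X)}\sim\|v\|_{H_h^1}$, and likewise for the $L^2$ norms.

Given $b\in C^\omega(Z)$, extend it to $\R^d$ by composing with the nearest point projection onto $Z$. This preserves the modulus of continuity and the set of values on $\{y_1=0\}$. Fix $\varphi\in C_0^\infty(\R^d)$, $\varphi\ge0$, with integral one, and put
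$$b^\sharp(x)=\int\varphi(y)\,b(hx+hy)\,dy.$$
Then $b^\sharp$ is slowly varying, and $b^\sharp(x)=b(hx)+O(\eps)$.

\subsection*{The anisotropic cases}
Here \eqref{ITP} means that $u_1=u_2$ on $\Gamma$ and
\begin{equation}\label{weak}
q_1(u_1,v_1)=q_2(u_2,v_2)\quad\mbox{for all }v_j\in H^1(\Omega)\mbox{ with }v_1=v_2\mbox{ on }\Gamma.
\end{equation}
In a chart, $q_j$ has the coefficients $\tilde G_j=J(\Phi')^{-1}(c_j\circ\Phi)(\Phi')^{-t}$ and $\tilde\varrho_j=J\,n_j\circ\Phi$. On $y_1=0$ the associated quantities $m$ and $r$ are those of the introduction multiplied by $J^2$. Take $G_j=\tilde G_j^\sharp$ and $\varrho_j=\tilde\varrho_j^\sharp$. For small $h$, the form $r_1-r_2$ of this half-space problem is uniformly definite on $x_1=0$, the function $m_1-m_2$ is bounded away from zero there, and their signs are related as in \eqref{neg} or \eqref{pos}. Now
$$\bar\kappa\,(SF,\bar F)=\bar\kappa\int(a_1M_1-a_2M_2)\nabla'F\cdot\nabla'\bar F\,dx'-\kappa\int(m_1-m_2)|F|^2dx',$$
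and both integrals are real. Taking the real part under \eqref{neg} and the imaginary part under \eqref{pos}, we obtain $|(SF,\bar F)|\ge\sigma\|F\|_1^2$ for all $F\in H^1$, where
$$\sigma=\gamma\re\kappa\quad\mbox{under \eqref{neg}},\qquad\sigma=\gamma\theta\quad\mbox{under \eqref{pos}}.$$

Let $\chi$ be a smooth real cut-off supported in the chart, and put $U_j=\mathcal T(\chi u_j)$. Given $v\in\mathcal V$, define $\tilde v_j$ on the chart by $\tilde v_j(\Phi(y))=h^{-d/2}v_j(y/h)$. Restoring the original coefficients and then moving $\chi$ to the test function, we get
$$|Q_j(U_j,v_j)-q_j(u_j,\chi\tilde v_j)|\le(C\eps\|U\|+C_\chi h\|u\|_{H_h^1})\|v\|.$$
By \eqref{weak},
\begin{equation}\label{eta}
\eta(U)\le C\eps\|U\|+C_\chi h\|u\|_{H_h^1}.
\end{equation}
If $\eps\le\gamma\sigma\theta$, Proposition \ref{apriori} gives $\|\chi u\|_{H_h^1}\lesssim\eps(\sigma\theta)^{-1}\|u\|_{H_h^1}$. By \eqref{int}, the same bound holds for $\chi\in C_0^\infty(\Omega)$. Summing over a fixed partition of unity and using $u\ne0$, we conclude that in any case
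\begin{equation}\label{concl}
\sigma\theta\lesssim\eps.
\end{equation}
Under \eqref{pos} this says $\theta^2\lesssim\eps$, which proves (iii).

\subsection*{A neighbourhood of the imaginary axis}
Assume \eqref{neg}, and let $\lambda$ lie in \eqref{R1} with $C$ large. Then \eqref{concl} gives $\re\kappa\le1/2$, hence $\theta\ge1/2$. Using \eqref{concl} again, we get $|z+1|=2\re\kappa\lesssim\eps$.

Let $t>0$ be small. Choose finitely many smooth real $\chi_k$ with $\sum_k\chi_k^2=1$ on $\overline\Omega$ and $\chi_0\in C_0^\infty(\Omega)$, such that each $\chi_k$, $k\ge1$, is supported in a ball of radius $t$ centred at a point of $\Gamma$. For small $t$, each ball meets $\overline\Omega$ inside one of our charts, and $s$ is constant there.

Put $U=\mathcal T(\chi_ku)$. This time, form $Q_j$ with $z=-1$ and with the values of $\tilde G_j,\tilde\varrho_j$ at the centre of the ball. The proof of \eqref{eta} gives
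$$\eta(U)\le C(\omega(t)+\eps)\|U\|+C_th\|u\|_{H_h^1}.$$
Also $\int_X\varrho_j|U_j|^2=\int_\Omega\chi_k^2n_j|u_j|^2+O(\omega(t))\|U\|^2$. Fix $t$ small enough. For small $h$, Proposition \ref{frozen} then yields
$$\gamma\|\chi_ku\|_{H_h^1}^2\le\int_\Omega s\chi_k^2(n_1|u_1|^2-n_2|u_2|^2)+Ch^2\|u\|_{H_h^1}^2.$$
By \eqref{int}, this holds for $k=0$ too. Summing over $k$, we get for small $h$
\begin{equation}\label{sign}
\int_\Omega s\,(n_1|u_1|^2-n_2|u_2|^2)\gtrsim\|u\|_{H_h^1}^2.
\end{equation}
On the other hand, the imaginary part of \eqref{weak} with $v_j=s\bar u_j$ is
\begin{equation}\label{impart}
\im z\int_\Omega s\,(n_1|u_1|^2-n_2|u_2|^2)=h^2\im\int_\Omega(\bar u_1c_1\nabla u_1-\bar u_2c_2\nabla u_2)\cdot\nabla s.
\end{equation}
If $m_1-m_2$ has one sign on $\Gamma$, we take $s$ constant. Then $\im z=0$, that is, $\re\lambda=0$.

In general we use an exponential weight, as in Agmon's method \cite{A}. Let $\psi\in C_0^\infty(\Omega)$, $\psi\ge0$, equal $1$ near $\supp\nabla s$, and put $\Theta=e^{\tau\psi/h}-1$. Then $|h\nabla\Theta|\lesssim\tau(\Theta+1)$. For a small fixed $\tau>0$, \eqref{int} gives $\|\Theta u\|_{H_h^1}\lesssim\|u\|_{L^2}$. So the right-hand side of \eqref{impart} is $O(e^{-2\tau/h})\|u\|_{L^2}^2$. By \eqref{sign}, $\im z=2\theta h\re\lambda\lesssim e^{-2\tau/h}$. This proves (ii).

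\subsection*{The isotropic case}
In this part $\|\cdot\|_2$ denotes the $L^2$ norm on $\Omega$ or on $X$. The function $w=u_1-u_2\in H_0^2(\Omega)$ satisfies
\begin{equation}\label{w}
h^2\Delta w=z(n_2-n_1)u_2-zn_1w.
\end{equation}
Multiplying by $\bar w$ and integrating gives $\|w\|_{H_h^1}\lesssim\|u\|_2$.

We first bound $u$ by $w$, by a standard duality argument (compare \cite{S,NN1}). Since $s\bar w\in H_0^2(\Omega)$, we have $\int_\Omega u_2\,(h^2\Delta+zn_2)(s\bar w)=0$. Inserting the conjugate of \eqref{w}, we get
$$\Big|\int_\Omega s(n_1-n_2)|u_2|^2\Big|\lesssim\|u\|_2\|w\|_2+h\|u\|_2^2.$$
Near $\Gamma$ we have $s(n_1-n_2)\ge\gamma$, and away from $\Gamma$ we can use \eqref{int}. As $u_1=u_2+w$, it follows that
\begin{equation}\label{uw}
\|u\|_2\lesssim\|w\|_2,
\end{equation}
provided $h$ and $h/\theta$ are small.

Let $\chi$ be a cut-off in a chart which does not depend on $y_1$ for small $y_1$. In normal coordinates,
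$$J^{1/2}\Delta J^{-1/2}=\partial_1^2+\nabla'\cdot g^{-1}\nabla'+W$$
with a smooth function $W$. Let $\tilde g$ be a smooth positive matrix on $\R^d$, equal to $g^{-1}$ near $\supp\chi$ and constant outside a compact set. Put
$$G_1=G_2={\rm diag}(1,\tilde g(hx)),\qquad\varrho_j=(n_j\circ\Phi)^\sharp,\qquad\mathcal P_j=\nabla\cdot G_j\nabla+z\varrho_j.$$
The functions $v_j=\mathcal T(J^{1/2}\chi u_j)$ satisfy
\begin{equation}\label{Pv}
\|\mathcal P_jv_j\|_{L^2(\R_+;H^{-1})}\lesssim\eps\|u\|_2.
\end{equation}
Indeed, the term $h^2W$ and the regularization of $n_j$ contribute $O(\eps)\|u\|_2$ in $L^2$. In $[h^2\Delta,\chi]u_j$, the term containing $\partial_1u_j$ is supported away from $\Gamma$, and is $O(h)\|u\|_2$ in $L^2$ by \eqref{int}. After rescaling, the other terms have a factor $h$ and at most one derivative, which is tangential.

Let $\psi\in C_0^\infty(\R^{d-1})$, $0\le\psi\le1$, equal $1$ on the unit ball. For $R\ge1$ put $U_j=\psi(D'/R)v_j$. This multiplier is smoothing in $x'$ and commutes with $\partial_1^2$. So \eqref{Pv} and Lemma \ref{comm} give
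$$\|\mathcal P_jU_j\|_2\le C_R\,\eps\|u\|_2.$$
In particular $\partial_1^2U_j\in L^2(X)$, and hence $U_j\in H^2(X)$. Moreover $U_1-U_2\in H_0^2(X)$ and $G_1=G_2$, so the boundary terms in Green's formula cancel. Therefore $U\in\mathcal V$ and $\eta(U)\le C_R\,\eps\|u\|_2$.

Here $S$ is multiplication by $-z(\varrho_1-\varrho_2)|_{x_1=0}$, and the Fourier transform of $F=\Lambda^{-1/2}f$ is supported in $|\xi|\le CR$. Thus
$$|(SF,\bar F)|\gtrsim\|F\|_0^2\gtrsim R^{-2}\|F\|_1^2.$$
If $\eps/\theta$ is small enough in terms of $R$, Proposition \ref{apriori} gives $\|U\|\le C_R\,\eps\theta^{-1}\|u\|_2$. The remaining frequencies satisfy
$$\|(1-\psi(D'/R))(v_1-v_2)\|_2\le R^{-1}\|\nabla'(v_1-v_2)\|_2\lesssim R^{-1}\|w\|_{H_h^1}\lesssim R^{-1}\|u\|_2.$$
Together these bound $\|\chi w\|_2$. We sum over a partition of unity, use \eqref{int} for the interior piece, and apply \eqref{uw}:
$$\|u\|_2\le(CR^{-1}+C_R\,\eps\theta^{-1})\|u\|_2.$$
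Fix $R=2C$. Since $u\ne0$, the ratio $\eps/\theta$ is bounded below. This proves (i). \qed

\section{Proof of Theorem \ref{sharp}}

The function $\omega(t)/t$ is non-increasing, so as $t\to0$ it either stays bounded or tends to infinity. We first treat \eqref{iso} and \eqref{neg} when it stays bounded. Then we only need eigenvalues with $\re\lambda_i\to\infty$ and $\im\lambda_i\ge\gamma$. For \eqref{iso}, such examples are due to Leung and Colton \cite{LC}. The following computation covers both conditions.

Take $c_1=1$, $n_1=9$, $c_2=c$, $n_2=4c$, with $c=1$ for \eqref{iso} and $c=4/3$ for \eqref{neg}. Put $L=d/2-1$. Radial solutions show that every non-zero root of
$$3J_{L+1}(3\lambda)J_L(2\lambda)-2cJ_L(3\lambda)J_{L+1}(2\lambda)$$
is an eigenvalue. By the asymptotics of Bessel functions, in any horizontal strip and as $\re\lambda\to\infty$, this function is a non-zero constant times $\lambda^{-1}$ times
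$$\sin(5\lambda-\phi)+b\sin\lambda+O(\lambda^{-1}),\qquad b=\frac{3+2c}{3-2c}\ge5,\quad\phi=\pi L+\frac\pi2.$$
With $w=e^{2i\lambda}$, the main term vanishes when $w^5+be^{i\phi}(w^3-w^2)-e^{2i\phi}=0$. The sum of the squares of the five roots has modulus $2b>5$, so some root has $|w|>1$. The main term thus has a non-real zero, and also its conjugate. Periodicity and Rouch\'e's theorem give the required eigenvalues.

In the remaining cases we add thin oscillating layers to $n_1$. Write $|x|=e^{-t}$ and take
$$c_1=1,\qquad c_2=c,\qquad n_1=\frac{1+p(t)}{\max(|x|,1/2)^2},\qquad n_2=\frac{ck^2}{\max(|x|,1/2)^2}.$$
Here $p$ is real, continuous and supported in $[0,1/2]$, with $p(0)=0$ and $|p|\le1/2$. With a small constant $0<\tau\le1/4$ to be fixed below, we choose
$$(c,k)=(1,1-\tau),\qquad(c,k)=(1+\tau,1-\tau),\qquad(c,k)=(2,\sqrt7/4).$$
These choices give \eqref{iso}, \eqref{neg} and \eqref{pos}, respectively. The last one also gives \eqref{speeds}.

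Let $\mathcal Y_\ell$ be a spherical harmonic of degree $\ell$, and put $L=\ell+d/2-1$. The function $u_j=|x|^{1-d/2}y_j(t)\mathcal Y_\ell$ solves the $j$-th equation when
$$y_j''+(\lambda^2V_j-L^2)y_j=0,\qquad V_j=e^{-2t}n_j/c_j.$$
On $[0,1/2]$ we have $V_1=1+p$ and $V_2=k^2$. We take the solution which is regular at $x=0$, normalized by $e^{Lt}y_j\to1$ as $t\to\infty$. The zeros of
$$D_\ell(\lambda;p)=\Big[y_2\big(y_1'+(\tfrac d2-1)y_1\big)-c\,y_1\big(y_2'+(\tfrac d2-1)y_2\big)\Big]_{t=0}$$
are transmission eigenvalues. This function is entire in $\lambda$. It depends continuously on $p$ in the supremum norm, locally uniformly in $\lambda$. By Theorem \ref{main}, it does not vanish identically.

For small $h$, let $\lambda_h=\kappa/h$, where $|\kappa|=1$, $\re\kappa>0$ and $\im\kappa=\theta$. In the first two cases we take $\ell=0$ and $\theta=\omega(h)$. In the third we take $\theta=\omega(h)^{1/2}$ and restrict $h$ to the values $1/(2L)$, $\ell\to\infty$. In all cases $\theta\to0$ and $h/\theta\to0$ as $h\to0$.

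\begin{lemma}\label{layer}
There are $\tau$ and $C_0$ with the following property. Let $p_0$ be real, smooth and supported in $[t_0,1/2]$, with $t_0>0$ and $|p_0|\le1/2$. For all sufficiently small $h$ as above, there is a real $p_h\in C_0^\infty((0,t_0))$ such that
$$|p_h|+h|p_h'|\le C_0\,\omega(h),\qquad D_\ell(\lambda_h;p_0+p_h)=0.$$
\end{lemma}

\begin{proof}
The constants below are independent of $p_0$, $t_0$ and $\tau$. Put $z=\kappa^2$ and take the principal roots
$$\rho_1=(z-h^2L^2)^{1/2},\qquad\rho_2=(zk^2-h^2L^2)^{1/2}.$$
For small $h$ we have $|\rho_j|\sim\re\rho_j\sim\re(\bar\kappa\rho_j)\sim1$ and $\im\rho_j\sim\theta$. Fix $\varphi\in C_0^\infty((1,2))$, $\varphi\ge0$, $\varphi\not\equiv0$. For $\zeta\in\mathbb C$, $|\zeta|\le1$, set
$$p_h(t)=\theta\,\varphi(\theta t/h)\re\big(\zeta e^{-2it\re\rho_1/h}\big),\qquad p=p_0+p_h.$$
For small $h$, the support of $p_h$ lies in $(0,2h/\theta)\subset(0,t_0)$.

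Multiplying the equation for $y_j$ by $\bar y_j$ and integrating over $(t,\infty)$ gives
$$\re\big(-i\bar\kappa\,y_j'\bar y_j\big)(t)=\theta\int_t^\infty\big(|y_j'|^2+(L^2+h^{-2}V_j)|y_j|^2\big)>0.$$
So $y_j$ has no zeros, and $Y_j=-ihy_j'/y_j$ satisfies $\re(\bar\kappa Y_j)>0$. Hence the reflection coefficients $R_j=(\rho_j-Y_j)/(\rho_j+Y_j)$ are uniformly bounded. On $[0,t_0]$ we have $Y_1'=\frac ih(\rho_1^2+zp_h-Y_1^2)$, and therefore
$$R_1'=-\frac{2i\rho_1}hR_1-\frac{iz}{2h\rho_1}\,p_h(1+R_1)^2.$$
In integral form,
\begin{equation}\label{duh}
R_1(t)=e^{2i\rho_1(t_0-t)/h}R_1(t_0)+\frac{iz}{2h\rho_1}\int_t^{t_0}e^{2i\rho_1(t'-t)/h}p_h(1+R_1)^2\,dt'.
\end{equation}
The same formula holds for $R_2$, with $\rho_2$ and without the integral.

Put $\delta_h=e^{-\gamma t_0\theta/h}$, with $\gamma$ small. Then $R_2(0)=O(\delta_h)$. Since $h^{-1}\int|p_h|\lesssim|\zeta|$, we also have $R_1(t)=O(\delta_h+|\zeta|)$ for $t\le2h/\theta$. We insert this in \eqref{duh} at $t=0$. The part of $p_h$ containing $\bar\zeta$ gives an oscillatory integral, which is $O(\theta|\zeta|)$ by one integration by parts. Thus
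\begin{equation}\label{born}
R_1(0)=\mathcal B\zeta+O(\delta_h+\theta|\zeta|+|\zeta|^2),\qquad\mathcal B=\frac{iz}{4\rho_1}\int\varphi(t)e^{-2t\im\rho_1/\theta}dt,
\end{equation}
and $|\mathcal B|\sim1$.

The equation $D_\ell(\lambda_h;p)=0$ is equivalent to
$$Y_1(0)=Y_*:=cY_2(0)-ih(c-1)(d/2-1),$$
and $Y_*$ does not depend on $\zeta$. Put $\beta=|\rho_1-c\rho_2|+\delta_h+h$. If $\beta$ is small, the equation becomes
$$R_1(0)=R_*:=\frac{\rho_1-Y_*}{\rho_1+Y_*}=O(\beta).$$
By \eqref{born}, the continuous map $\zeta\mapsto\zeta-\mathcal B^{-1}(R_1(0)-R_*)$ has modulus at most $C_1(\beta+\theta|\zeta|+|\zeta|^2)$. For small $\beta$ and $\theta$ it maps the disc $|\zeta|\le2C_1\beta$ into itself. Brouwer's theorem gives a solution $\zeta$ in this disc, and then $|p_h|+h|p_h'|\lesssim\theta\beta$.

It remains to estimate $\beta$. In the first two cases $\beta\to1-ck\le\tau$ as $h\to0$. So a small fixed $\tau$ suffices, and $\theta\beta\le\omega(h)$. In the third case $hL=1/2$, which gives
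$$\rho_1^2-c^2\rho_2^2=\tfrac34(1-z)=O(\theta).$$
Since $\theta\gtrsim h^{1/2}$, we also have $\delta_h+h\le\theta$ for small $h$. Hence $\beta\lesssim\theta$ and $\theta\beta\lesssim\omega(h)$.
\end{proof}

We now apply the lemma repeatedly, starting from $p_0=0$ and $t_0=1/2$. This gives $h_i\to0$ and layers $p_{h_i}$ with disjoint supports, such that $\lambda_{h_i}$ is a zero of $D_{\ell_i}(\cdot\,;p^{(i)})$, where $p^{(i)}=p_{h_1}+\dots+p_{h_i}$. This zero is isolated. By Rouch\'e's theorem there is $\tau_i>0$ such that $D_{\ell_i}(\cdot\,;p)$ has a zero $\lambda_i$ with
$$|\lambda_i-\lambda_{h_i}|\le\tfrac12\im\lambda_{h_i}$$
whenever $\sup|p-p^{(i)}|\le\tau_i$. At each step we take $h_i$ so small that $C_0\omega(h_i)\le\min(1/2,\tau_1,\dots,\tau_{i-1})$. As the supports are disjoint, $p=\sum_ip_{h_i}$ satisfies all these conditions.

By the concavity and monotonicity of $\omega$,
$$|p_{h_i}(t)-p_{h_i}(t')|\le2C_0\,\omega(h_i)\min(1,|t-t'|/h_i)\le2C_0\,\omega(|t-t'|).$$
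At most two layers contribute to $p(t)-p(t')$, so $p\in C^\omega$ and $n_1,n_2\in C^\omega(\overline\Omega)$. Finally, $\re\lambda_i\sim|\lambda_i|\sim h_i^{-1}$ and $\im\lambda_i\ge\frac12h_i^{-1}\omega(h_i)^a$. This completes the proof. \qed

\end{document}
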